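\documentclass[a4paper,12pt,leqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue,linktocpage]{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{que}[prop]{Question}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{notn}[prop]{Notation}
\numberwithin{equation}{section}

\newcommand{\bk}{\mathbf{k}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\N}{\operatorname{N}}
\newcommand{\NE}{\overline{\operatorname{NE}}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Supp}{\operatorname{Supp}}
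\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\res}{\operatorname{res}}

\title[Endomorphisms of conic bundles]{Endomorphisms of conic bundles and Fano fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Jia and Zhong that a smooth Fano fourfold with a conic bundle structure and an amplified endomorphism is toric.
The main step works in every dimension and uses no classification.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The ground field $\bk$ is algebraically closed and has characteristic zero.
A surjective endomorphism $f$ of a projective variety is \textit{amplified} if there is a Cartier divisor $L$ with $f^*L-L$ ample, and \textit{int-amplified} if $L$ can be taken ample.
It is \textit{polarized} if $f^*L\sim qL$ with $L$ ample and $q\geq 2$ an integer.
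Each of these conditions implies the one before it.
The following question is due to Fakhruddin \cite[Question 4.4]{Fak} in the polarized case, and to Meng and Zhong \cite[Question 1.2]{MZ} in general.

\begin{que}\label{que-main}
Is every smooth rationally connected projective variety with an int-amplified endomorphism toric?
\end{que}

Nakayama \cite[Theorem 3]{Nak} settled the case of surfaces.
Meng, Zhang and Zhong settled that of Fano threefolds, and Totaro \cite{Tot} later treated it by means of Bott vanishing.

\begin{thm}[{\cite[Theorem 1.4]{MZZ}}]\label{thm-threefold}
A smooth Fano threefold with an int-amplified endomorphism is toric.
\end{thm}

The answer is also known to be positive for threefolds of Picard number two \cite{ChMZ} and for Galois endomorphisms \cite{JL}.
Starting from Theorem~\ref{thm-threefold}, Jia and Zhong obtained the two results below.
The purpose of this paper is to give a simpler proof of them.

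\begin{thm}[{\cite[Theorem 1.4]{JZ}}]\label{thm-main}
For a smooth Fano fourfold $X$ with a conic bundle structure, elementary or not, the following conditions are equivalent.
\begin{enumerate}
\item $X$ is toric.
\item $X$ has a polarized endomorphism.
\item $X$ has an int-amplified endomorphism.
\item $X$ has an amplified endomorphism.
\end{enumerate}
When they hold, $X$ is rational.
\end{thm}

\begin{cor}[{\cite[Corollary 1.5]{JZ}}]\label{cor-splitting}
Let $X$ be a smooth Fano fourfold with an amplified endomorphism.
If a conic bundle $X\to Y$ is the composite of a birational morphism $X\to W$ and an elementary conic bundle $W\to Y$, then $W\cong\bP_Y(\cO_Y\oplus\cL)$ over $Y$ for some line bundle $\cL$.
\end{cor}

We deduce both from the next theorem, in which the dimension is arbitrary and nothing is assumed to be Fano.

\begin{thm}\label{thm-conic}
Let $\tau\colon X\to Y$ be a conic bundle over a smooth projective toric variety.
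Let $f$ and $g$ be surjective endomorphisms of $X$ and $Y$ with $\tau\circ f=g\circ\tau$, and suppose that $f$ has degree $d\geq 2$ on a general fibre of $\tau$.
Then $X$ is toric.
If $\tau$ is elementary, then moreover $X\cong\bP_Y(\cO_Y\oplus\cL)$ over $Y$ for some line bundle $\cL$.
\end{thm}

The proof has two parts.
In Section~\ref{sec-toric} we show that prime divisors $D_i$ on $Y$ with $g^*D_i=dD_i$ lie in a common toric boundary.
The reason is that, on the Cox ring of $Y$, the trace map makes the module of logarithmic $1$-forms a direct summand of a free module.
In Section~\ref{sec-conic} we study the divisor of critical points of $f$ along the fibres.
One inequality on a ruled surface shows that, in codimension one, it has a component which is a section of $\tau$ disjoint from the other components.
The barycentre of the remaining critical points is a second section.
Hence, in codimension one, $X$ is obtained from a split $\bP^1$-bundle by blowing up a copy of the discriminant in a section.
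By the first part, this blow-up is toric.

\begin{rem}[Relation to earlier work]
Like \cite{JZ}, we start from Theorem~\ref{thm-threefold} and Wi\'sniewski's Lemma~\ref{lem-base}.
We use them only to know that the base $Y$ is toric.
(Theorem~\ref{thm-threefold} amounts to the case $X=Y\times\bP^1$ of Theorem~\ref{thm-main}.)
The passage from $Y$ to $X$ occupies \cite[Sections 3--9]{JZ}.
There it runs through the possible threefolds $Y$, and uses the equivariant minimal model program, structure theorems involving the Lefschetz defect, the classification of Fano bundles, and walls for slope stability.
None of these is needed here.

Several of our tools have precedents.
Kawakami and Totaro \cite{KT} applied the trace of differential forms to endomorphisms, and Totaro \cite{Tot} did so for logarithmic forms.
Lemma~\ref{lem-free} adds the observation that, along a ramified divisor, the trace of \emph{any} form with a simple pole is logarithmic.
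Logarithmic residues and free divisors are due to Saito \cite{Sai}.
Lemma~\ref{lem-one} and Proposition~\ref{prop-coord} give a direct proof of a version of the theorem of Liao and Schulze \cite{LS} on quasihomogeneous free divisors with normal crossings in codimension one; see also \cite{GS}.
For int-amplified endomorphisms of Fano threefolds, the conclusion of Theorem~\ref{thm-boundary} is in \cite[Theorem 3.1]{JZ}.
For $\bP^n$, it gives the divisorial case of the linearity conjecture, for which see \cite{Hor,BH} and, in all dimensions, the recent preprints \cite{LM,MY}.
The total invariance of the discriminant is known \cite[Lemma 7.4]{CaMZ}.
Finally, the analysis of ramification along the fibres of a ruling goes back to Nakayama \cite{Nak} and Amerik \cite{Ame}.
The results mentioned in this paragraph are not used in our proofs.
\end{rem}

\section{Preliminaries}

\begin{notn}\label{notn-basic}
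We fix some terminology and recall some standard facts.
\begin{enumerate}[label=(\arabic*),leftmargin=2em]
\item The symbols $\sim$ and $\equiv$ stand for linear and numerical equivalence.
An open subset is \textit{big} if its complement has codimension at least two.
A surjective endomorphism of a projective variety is finite.

\item A normal variety is \textit{toric} if a torus acts on it with a dense orbit.
The complement of that orbit is a \textit{toric boundary}; it depends on the action.

\item A \textit{conic bundle} is a morphism $\tau\colon X\to Y$ of smooth projective varieties all of whose fibres are isomorphic to plane conics.
It is \textit{elementary} if $\rho(X)=\rho(Y)+1$.
For $B\subseteq Y$ we write $X_B\coloneqq\tau^{-1}(B)$, and likewise for other schemes over $Y$.

\item A conic bundle is flat, and embeds as a family of conics in a $\bP^2$-bundle over $Y$.
The singular fibres lie over the \textit{discriminant} $\Delta$, a reduced and possibly zero divisor.
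Over a smooth point of $\Delta$ the fibre consists of two distinct lines.
Formally at their common point, $X$ is the hypersurface $uv=s$ in $Y\times\bA^2$, where $s$ is a local equation of $\Delta$.
See \cite[\S 1.5, Proposition 1.8 and Corollary 1.9]{Sar}.
\end{enumerate}
\end{notn}

\begin{lem}[{\cite[Corollary on p.~156]{Wis}}]\label{lem-base}
If $X\to Y$ is a conic bundle and $X$ is a smooth Fano fourfold, then $Y$ is a smooth Fano threefold.
\end{lem}

The next two lemmas are well known; we include their short proofs.

\begin{lem}\label{lem-descent}
Let $f$ be an amplified endomorphism of a smooth Fano variety $X$.
After replacing $f$ by an iterate, the following holds.
For every surjective morphism $\tau\colon X\to Y$ with connected fibres onto a smooth projective variety, there is an int-amplified endomorphism $g$ of $Y$ with $\tau\circ f=g\circ\tau$.
\end{lem}

\begin{proof}
Let $f^*L-L$ be ample.
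Then so is $(f^m)^*L-L=\sum_{i<m}(f^i)^*(f^*L-L)$, so we are free to iterate.
By the cone theorem, $\NE(X)$ has finitely many extremal rays, spanned by curves $C_j$.
The automorphism $f_*$ of $\N_1(X)$ permutes these rays, so we may assume that $f_*C_j\equiv\lambda_jC_j$ for all $j$.
Each $\lambda_j$ is a positive rational number and an algebraic integer, and $(\lambda_j-1)L\cdot C_j=(f^*L-L)\cdot C_j>0$.
Hence $\lambda_j\geq2$.

Let $H$ be ample on $Y$.
The face of $\NE(X)$ on which $\tau^*H$ vanishes is spanned by some of the $C_j$, so $f_*$ preserves it.
Thus $\tau\circ f$ contracts the fibres of $\tau$, and the rigidity lemma \cite[Lemma 1.15]{Deb} gives $g$.
The nonzero classes $\tau_*C_j$ span $\NE(Y)$, and satisfy $(g^*H-H)\cdot\tau_*C_j=(\lambda_j-1)H\cdot\tau_*C_j>0$.
By Kleiman's criterion, $g^*H-H$ is ample.
\end{proof}

\begin{lem}\label{lem-small}
Let $X$ and $V$ be normal projective varieties with isomorphic big open subsets.
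If $V$ is toric, then so is $X$.
\end{lem}

\begin{proof}
Let $H$ be an ample divisor on $X$.
Its transform on $V$ is linearly equivalent to a torus-invariant Weil divisor $H'$.
Therefore $\bigoplus_{m\geq0} H^0(X,mH)\cong\bigoplus_{m\geq0} H^0(V,mH')$ is the semigroup algebra of the cone over a rational polytope.
Its $\Proj$, which is $X$, is toric.
\end{proof}

\section{Totally invariant divisors on toric varieties}\label{sec-toric}

The goal of this section is the following theorem.

\begin{thm}\label{thm-boundary}
Let $g$ be a surjective endomorphism of a smooth projective toric variety $Y$.
Let $D_1,\dots,D_r$ be distinct prime divisors with $g^*D_i=dD_i$, where $d\geq2$.
Then some toric boundary of $Y$ contains all the $D_i$.
\end{thm}

We first prove the corresponding statement for polynomial rings.

\begin{notn}\label{notn-affine}
The following setting is in force through Proposition~\ref{prop-coord}.
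\begin{enumerate}[label=(\arabic*),leftmargin=2em]
\item $S=\bk[x_1,\dots,x_N]$ is graded by giving each $x_j$ a positive integer degree.
We put $\Omega\coloneqq\bigoplus_j S\,dx_j$, with $\deg dx_j=\deg x_j$.

\item $F_1,\dots,F_r\in S$ are homogeneous, irreducible and pairwise non-proportional, and $F\coloneqq F_1\cdots F_r$.

\item $G\colon\bA^N\to\bA^N$ is a finite morphism with $G^*F_i=c_iF_i^d$, where $c_i\in\bk^*$ and $d\geq2$.

\item $M$ is the module of \textit{logarithmic $1$-forms}.
Its elements are the rational $1$-forms $\omega$ which are regular outside $\{F=0\}$ and which, at the generic point of each $\{F_i=0\}$, can be written as $h_i\,dF_i/F_i+\eta_i$ with $h_i$ and $\eta_i$ regular.
The \textit{residue} $\res_i\omega$ is the class of $h_i$ in the fraction field of $S/(F_i)$.
\end{enumerate}
\end{notn}

Note that $M$ is a graded submodule of $F^{-1}\Omega$ containing $\Omega$ and the forms $dF_i/F_i$.
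An element of $M$ lies in $\Omega$ exactly when all its residues vanish.
Condition (3) gives $G^*M\subseteq M$.

\begin{lem}\label{lem-free}
$M$ is a graded free $S$-module of rank $N$.
\end{lem}

\begin{proof}
Let $\Tr$ be the trace of $G$ on rational $1$-forms, that is, the sum over the sheets of $G$.
We claim that
\[
\Tr(F^{-1}\Omega)\subseteq M.
\]
This can be checked formally at a general point of each prime divisor $\{s=0\}$ of the target.
Over such a point, $G$ is a disjoint union of maps $(t,y_2,\dots,y_N)\mapsto(s,y_2,\dots,y_N)$ with $s=t^e$.
For one such map and an integer $a$ divisible by $e$, we have
\[
\Tr(t^a\,dy_j)=e\,s^{a/e}\,dy_j,
\qquad
\Tr\Bigl(t^a\,\frac{dt}{t}\Bigr)=s^{a/e}\,\frac{ds}{s},
\]
while both traces vanish if $e\nmid a$.
In particular, regular forms have regular traces.
This settles the divisors not contained in $\{F=0\}$, over which $F$ is a unit.
Over a component of $\{F=0\}$, we have $e=d$, and $F$ is a unit times $t$.
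A form in $F^{-1}\Omega$ then involves only the terms $t^a\,dy_j$ with $a\geq-1$ and $t^a\,dt/t$ with $a\geq0$.
Since $d\geq2$, the terms $t^{-1}dy_j$ have trace zero.
The other terms have logarithmic traces, which proves the claim.

We thus have $S$-linear maps
\[
M\xrightarrow{\ G^*\ }G_*(F^{-1}\Omega)\xrightarrow{\ \Tr\ }M
\]
whose composite is multiplication by $\deg G$.
The finite morphism $G$ between smooth varieties is flat, so the middle module, which is isomorphic to $(G_*S)^{\oplus N}$, is projective.
Hence $M$ is projective.
A finitely generated graded projective $S$-module is graded free.
\end{proof}

\begin{lem}\label{lem-residue}
For every $\omega\in M$, the residue $\res_i\omega$ is integral over $S/(F_i)$.
\end{lem}

\begin{proof}
Let $Z\to\bA^N$ be a log resolution of $\{F=0\}$, and let $B\subseteq Z$ be the reduced preimage of $\{F=0\}$.
It suffices to show that $\omega$ is a section of $\Omega^1_Z(\log B)$.
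Indeed, $\res_i\omega$ is then a regular function on the strict transform of $\{F_i=0\}$, which is proper over $\Spec S/(F_i)$.

Let $E$ be a component of $B$, and suppose that $\omega$, as a rational section of $\Omega^1_Z(\log B)$, has a pole of order $p>0$ along $E$.
For $m\geq1$, let $Z'$ be the normalization of $Z$ in the function field of the source of $G^m$.
Then $Z'$ maps birationally to that source.
Choose a prime divisor $E'\subseteq Z'$ over $E$, with ramification index $e$.
At the generic point of $E'$, a basis of $\Omega^1_Z(\log E)$ pulls back to a basis of $\Omega^1_{Z'}(\log E')$.
So $(G^m)^*\omega$ has a pole of order $ep$ as a section of the latter sheaf.

On the other hand, $F\cdot(G^m)^*\omega$ is regular, because $(G^m)^*\omega\in M$.
Since $(G^m)^*F$ is a constant multiple of $F^{d^m}$, we obtain
\[
ep\leq\operatorname{ord}_{E'}F=e\cdot d^{-m}\operatorname{ord}_EF.
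\]
This is impossible for large $m$.
\end{proof}

\begin{lem}\label{lem-one}
Each $S/(F_i)$ is a polynomial ring.
\end{lem}

\begin{proof}
The hypotheses of Notation~\ref{notn-affine} hold for $F_i$ alone, so we may assume that $r=1$.
A nonzero homogeneous fraction which is integral over $S/(F)$ has non-negative degree, and is constant if its degree is zero.
As $\Omega$ lives in positive degrees, Lemma~\ref{lem-residue} shows that the part of $M$ of degree $\leq0$ is $\bk\cdot dF/F$.
By Lemma~\ref{lem-free}, $M$ therefore has a homogeneous basis $\omega_1=dF/F,\omega_2,\dots,\omega_N$ with $\deg\omega_j>0$ for $j\geq2$.
Define derivations $\theta_j$ of $S$ by
\[
da=\sum_j\theta_j(a)\,\omega_j\qquad(a\in S).
\]
Then $\theta_1$ preserves degrees, while for $j\geq2$ the derivation $\theta_j$ lowers degrees and kills $F$.

Among the nonzero partial derivatives of $F$, choose one of least degree, say $h=\partial_1F$.
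For $j\geq2$, the element $\theta_j(h)=[\theta_j,\partial_1](F)$ lies in the ideal $(\partial_1F,\dots,\partial_NF)$ and has degree less than $\deg h$.
It is therefore zero.
Thus $dh=\theta_1(h)\,dF/F$, and the coefficients of $dx_1$ give
\[
F\cdot\partial_1h=\theta_1(h)\cdot h.
\]
Both factors on the right have degree less than that of the prime element $F$, so $\theta_1(h)=0$.
Hence $dh=0$, and $h$ is a nonzero constant.
It follows that $F-hx_1\in\bk[x_2,\dots,x_N]$.
\end{proof}

\begin{prop}\label{prop-coord}
After renumbering the variables, $S=\bk[F_1,\dots,F_r,x_{r+1},\dots,x_N]$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem-one} the ring $S/(F_i)$ is normal, so it contains $\res_iM$ by Lemma~\ref{lem-residue}.
Hence $M$ is generated by the forms $dF_i/F_i$ and $dx_j$.
By Lemma~\ref{lem-free} and the graded Nakayama lemma, some $N$ of these generators form a basis.
This basis includes each $dF_i/F_i$, since no other generator has a pole along $\{F_i=0\}$.
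We may assume that its other members are $dx_{r+1},\dots,dx_N$.

At every point of codimension one, $\bigwedge^NM$ is generated by $F^{-1}dx_1\wedge\dots\wedge dx_N$.
So the form $dF_1\wedge\dots\wedge dF_r\wedge dx_{r+1}\wedge\dots\wedge dx_N$ vanishes along no divisor, and hence nowhere.
In particular, the homogeneous elements $F_1,\dots,F_r,x_{r+1},\dots,x_N$ span the cotangent space at the origin.
As the grading is positive, they generate $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-boundary}]
Choose line bundles forming a basis of $\Pic(Y)$, and use their tensor products to define the Cox ring $S=\bigoplus_{L\in\Pic(Y)}H^0(Y,L)$.
By \cite{Cox}, $S$ is the polynomial ring in the sections $x_1,\dots,x_N$ defining the components of a toric boundary.
Taking degrees with respect to an ample divisor $H$ gives a grading as in Notation~\ref{notn-affine}.
Let $F_i\in S$ be a section defining $D_i$.
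It is irreducible, because $D_i$ is prime and the factors of a $\Pic(Y)$-homogeneous element are homogeneous.

Identify the pullback under $g$ of each chosen line bundle with the tensor product in its class.
Then $g^*$ is a ring endomorphism of $S$, and defines $G\colon\bA^N\to\bA^N$ with $G^*F_i=c_iF_i^d$.
We check that $G$ is finite.
The map $g^*$ is injective on $\Pic(Y)$, so its image has finitely many cosets.
Letting $A$ run over representatives of these, we have
\[
G_*S\cong\bigoplus_A\ \bigoplus_{L\in\Pic(Y)}H^0(Y,g_*A\otimes L).
\]
Each vector bundle $g_*A$ embeds in a finite direct sum of line bundles.
So $G_*S$ embeds in a free $S$-module of finite rank, and is finitely generated.

By Proposition~\ref{prop-coord}, the $\Pic(Y)$-homogeneous elements $F_1,\dots,F_r,x_{r+1},\dots,x_N$ are coordinates on $\bA^N$.
The subring $\bigoplus_{m\geq0}H^0(Y,mH)$ is spanned by monomials in these coordinates.
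Thus the torus which rescales them acts on $Y=\Proj\bigoplus_{m\geq0}H^0(Y,mH)$ with a dense orbit.
It preserves each $D_i$, so the $D_i$ lie outside that orbit.
\end{proof}

\section{Conic bundles over toric varieties}\label{sec-conic}

This section proves Theorem~\ref{thm-conic}, whose hypotheses we keep throughout.
We may assume that $\dim Y\geq1$.
Put $K\coloneqq K_X-\tau^*K_Y$, and let $\Delta=\sum_i D_i$ be the discriminant of $\tau$.

Let $X'\to Y$ be the base change of $\tau$ by $g$.
It is flat with integral generic fibre, so $X'$ is integral.
The morphism $X\to X'$ induced by $f$ is finite, and hence surjective.
Thus $f$ maps each fibre $X_y$ onto $X_{g(y)}$, and $X_y$ is reducible whenever $X_{g(y)}$ is.
Applied to a general point of each component of $g^{-1}(\Delta)$, this gives $g^{-1}(\Delta)\subseteq\Delta$.
But $g^{-1}(\Delta)$ has at least as many components as $\Delta$, so $g^{-1}$ permutes the $D_i$.
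Replacing $f$ and $g$ by iterates, and $d$ by the corresponding power, we may assume that
\[
g^*D_i=e_iD_i\qquad\text{for some integers } e_i\geq1.
\]

\begin{notn}\label{notn-conic}
We introduce a divisor $R$ on $X$ and a curve $C$ on $Y$.
\begin{enumerate}[label=(\arabic*),leftmargin=2em]
\item The smooth locus $X^\circ\subseteq X$ of $\tau$ is big, and hence so is $X^\circ\cap f^{-1}(X^\circ)$.
On the latter set, the differential $f^*\Omega^1_{X/Y}\to\Omega^1_{X/Y}$ is a map of line bundles.
Let $R$ be the closure of its divisor of zeros, so that
\[
R\sim K-f^*K.
\]
If $y$ is a general point of any prime divisor of $Y$, then $X_y\to X_{g(y)}$ is a finite map of reduced curves, so $R$ contains no component of $X_y$.
Thus $R$ is finite over a big open subset of $Y$, and all its components dominate $Y$.
On a general fibre, $R$ cuts out the ramification divisor of a map $\bP^1\to\bP^1$ of degree $d$.
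So $R$ has degree $2d-2$ over $Y$, and its multiplicities are at most $d-1$.

\item Let $C\subseteq Y$ be a general complete intersection curve of very ample divisors, with $C=Y$ if $\dim Y=1$.
It meets $\Delta$ transversally in $\delta\coloneqq\Delta\cdot C$ points.
These points and their images under $g$ are smooth points of $\Delta$.
Moreover, $\Supp R$ is finite over a neighbourhood of $C$, and \'etale over a general point of $C$.
Since $C$ meets every prime divisor of $Y$, \emph{every open neighbourhood of $C$ is big}.

\item The surface $X_C$ is smooth, and $K$ restricts to $K_{X_C/C}$.
There are $\delta$ singular fibres, each a pair of $(-1)$-curves.
The relative canonical divisor of a $\bP^1$-bundle over $C$ has square zero, and each blow-up lowers this square by one.
Hence $K^2=-\delta$ on $X_C$.
\end{enumerate}
\end{notn}

In the next two lemmas, divisors on $X$ are restricted to $X_C$ when they are intersected.

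\begin{lem}\label{lem-numerical}
We have $e_i=d$ for every $i$, and $R\equiv-(d-1)K$ on $X_C$.
\end{lem}

\begin{proof}
Let $\varphi\colon X_C\to X'_C$ be the finite morphism of degree $d$ induced by $f$.
Put $K'\coloneqq K_{X'_C/C}$, so that $\varphi^*K'$ is the restriction of $f^*K$.

The morphism $X'_C\to C$ is smooth away from $\Delta$.
Over a point of $C\cap D_i$ with local parameter $t$, its fibre is a pair of lines $\ell_1'+\ell_2'$, and $X'_C$ has the formal equation $uv=t^{e_i}$ at their common point.
This is an $A_{e_i-1}$-point, and $\ell_1'\cdot\ell_2'=1/e_i$.
The pullback of this fibre is the reduced fibre $\ell_1+\ell_2$ of $X_C$.
So $\varphi^*\ell_j'=\ell_j$ for a suitable numbering, and
\[
1=\ell_1\cdot\ell_2=d\,(\ell_1'\cdot\ell_2')=d/e_i.
\]
This proves the first assertion.

The minimal resolution of $X'_C$ is crepant, and has $\delta$ singular fibres with $d+1$ components each.
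Hence $K'^2=-d\delta$, and
\begin{equation}\label{eq-square}
(\varphi^*K')^2=-d^2\delta=(dK)^2.
\end{equation}
Since $\varphi_*\ell_j=d\ell_j'$ and $K\cdot\ell_j=K'\cdot\ell_j'=-1$, the class $\varphi^*K'-dK$ is orthogonal to each $\ell_j$.
In the same way it is orthogonal to a smooth fibre $\ell$.
On the ruled surface $X_C$ the components of the fibres span the hyperplane $\ell^\perp\subseteq\N^1(X_C)$.
Therefore $\varphi^*K'\equiv dK+a\ell$ for some number $a$.
As $K\cdot\ell=-2$, equation \eqref{eq-square} forces $a=0$.
Thus $R\equiv K-dK$ on $X_C$.
\end{proof}

\begin{lem}\label{lem-section}
One can write $R=m\Gamma+R'$, where $\Gamma$ is a component of $R$ and $m$ is its multiplicity, so that the following assertions hold.
\begin{enumerate}
\item Over some open neighbourhood $U$ of $C$, the divisor $\Gamma$ is a section of $\tau$ disjoint from $R'$.
\item If $\Delta\neq0$, then $m=d-1$.
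\end{enumerate}
\end{lem}

\begin{proof}
By Lemma~\ref{lem-numerical}, $K\cdot R=(d-1)\delta$.
So $R$ has a component $\Gamma$ with $K\cdot\Gamma\geq0$, and we can arrange that $K\cdot\Gamma>0$ if $\Delta\neq0$.

By the choice of $C$, the curve $\Gamma_C$ is reduced, finite over $C$, and has no component in $R'$.
Thus $R'\cdot\Gamma\geq0$, with equality only if $\Gamma_C\cap R'=\emptyset$.
Let $\nu\colon\widetilde\Gamma_C\to\Gamma_C$ be the normalization.
By adjunction and the Hurwitz formula, $(K+\Gamma)\cdot\Gamma$ is the degree of the ramification divisor of $\widetilde\Gamma_C\to C$ plus twice the length of $\nu_*\cO_{\widetilde\Gamma_C}/\cO_{\Gamma_C}$.
Thus $(K+\Gamma)\cdot\Gamma\geq0$, with equality only if $\Gamma_C\to C$ is \'etale.
Since $m\leq d-1$, Lemma~\ref{lem-numerical} now gives
\[
0\leq m\,(K+\Gamma)\cdot\Gamma+R'\cdot\Gamma=(mK+R)\cdot\Gamma=(m-d+1)\,K\cdot\Gamma\leq0.
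\]
Hence (2) holds, and $\Gamma_C$ is \'etale over $C$ and disjoint from $R'$.

Where it is finite over $Y$, the Cartier divisor $\Gamma$ is flat over $Y$.
So over some open neighbourhood $U$ of $C$, it is finite \'etale and disjoint from $R'$.
The smooth projective rational variety $Y$ is simply connected.
By purity of the branch locus, so is its big open subset $U$.
As $\Gamma$ is irreducible, $\Gamma_U\to U$ is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-conic}]
Take $\Gamma$, $R'$ and $U$ from Lemma~\ref{lem-section}, and shrink $U$ around $C$ so that $\Delta\cap U$ is smooth.

\smallskip\noindent
\textbf{Step 1: projection from $\Gamma$.}
Since $X$ is smooth, $\tau$ is smooth along the section $\Gamma_U$.
Locally on $U$, choose coordinates $[x:y:z]$ on the ambient $\bP^2$-bundle such that $\Gamma=[1:0:0]$ and the tangent line of the conic at this point is $y=0$.
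After a change of the coordinate $x$, the equation of $X$ becomes
\[
xy=sz^2,
\]
where $s$ is a local equation of $\Delta$.
Let $P_U\to U$ be the $\bP^1$-bundle of lines through $\Gamma$, and let $\Sigma\subseteq P_U$ be the section given by the tangent lines.
Projection from $\Gamma$ is the morphism
\[
X_U\to P_U,\qquad [x:y:z]\mapsto[y:z]=[sz:x].
\]
In terms of $w=y/z$ the equation reads $wx=sz$, so this morphism is the blow-up of $\{w=s=0\}$, the part of $\Sigma$ over $\Delta$.
Its exceptional divisor $E$ is the union of those lines in the singular fibres which meet $\Gamma$.
In particular,
\begin{equation}\label{eq-affine}
X_U\setminus(\Gamma\cup E)\cong P_U\setminus\Sigma.
\end{equation}

\smallskip\noindent
\textbf{Step 2: a second section.}
If $\ell_1\subseteq E$ is a line over a point of $C\cap\Delta$, then Lemmas~\ref{lem-numerical} and \ref{lem-section}\,(2) give
\[
R'\cdot\ell_1=R\cdot\ell_1-m\,\Gamma\cdot\ell_1=(d-1)-(d-1)=0.
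\]
As $\ell_1\not\subseteq R'$, the line $\ell_1$ is disjoint from $R'$.
After shrinking $U$ around $C$ again, $R'_U$ is disjoint from $E$.

By \eqref{eq-affine}, we may now regard $R'_U$ as an effective divisor on the bundle of affine lines $P_U\setminus\Sigma$.
It is finite over $U$, of degree $n=2d-2-m\geq1$.
In a local affine fibre coordinate $\zeta$, it is defined by a monic polynomial $\zeta^n+a_1\zeta^{n-1}+\dots+a_n$.
The barycentre $\zeta=-a_1/n$ of the roots does not depend on the affine coordinate.
So it defines a section of $P_U$ disjoint from $\Sigma$.
Therefore $P_U\cong\bP_U(\cO_U\oplus\cL)$ for a line bundle $\cL$, with $\Sigma$ corresponding to one of the two summands.
As $Y$ is smooth, $\cL$ extends to $Y$.
We extend $P_U$ and $\Sigma$ accordingly to $P\coloneqq\bP_Y(\cO_Y\oplus\cL)$ and a section $\Sigma\subseteq P$.

\smallskip\noindent
\textbf{Step 3: the torus action.}
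By Lemma~\ref{lem-numerical} and Theorem~\ref{thm-boundary}, $\Delta$ lies in a toric boundary of $Y$.
Fix this toric structure.
Every line bundle on $Y$ can be linearized, so $P$ has a toric structure for which $P\to Y$ is equivariant and $\Sigma$ is invariant.
Let $V$ be the normalization of the blow-up of $P$ along the invariant subscheme $\Sigma\cap P_\Delta$.
Then $V$ is a projective toric variety, and $V_U\cong X_U$ by Step 1.
Near the centre, the blow-up is given by $wx=sz$ in $P\times\bP^1$, so all fibres of $V\to Y$ are curves.
Hence $V_U$ is big in $V$, just as $X_U$ is big in $X$.
By Lemma~\ref{lem-small}, $X$ is toric.

Finally, suppose that $\tau$ is elementary, so that all curves in its fibres are numerically proportional.
If $\Delta\neq0$, the closure of $E$ has degree $0$ on a general fibre and degree $1$ on the line residual to $\ell_1$, which is impossible.
So $\Delta=0$ and $X_U\cong P_U$.
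Both $X$ and $P$ are the relative $\Proj$ of their relative anticanonical algebras over $Y$.
The graded pieces of these algebras are locally free, so the isomorphism extends from the big open subset $U$ to $Y$.
\end{proof}

\section{Proof of Theorem~\ref{thm-main} and Corollary~\ref{cor-splitting}}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
If $X$ is toric, then it is rational, and the squaring map of its dense torus extends to an endomorphism $f$.
We have $f^*D=2D$ for each boundary component $D$.
These components generate $\Pic(X)$, so $f$ is polarized.
Thus (1) implies (2).
The implications $(2)\Rightarrow(3)\Rightarrow(4)$ follow from the definitions.

Assume (4), and let $\tau\colon X\to Y$ be a conic bundle.
By Lemma~\ref{lem-descent}, some amplified endomorphism $f$ of $X$ descends to an int-amplified endomorphism $g$ of $Y$.
By Lemma~\ref{lem-base} and Theorem~\ref{thm-threefold}, $Y$ is toric.
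Let $d$ be the degree of $f$ on a general fibre $\ell$, and let $f^*L-L$ be ample.
Since $f_*\ell\equiv d\ell$, we have
\begin{equation}\label{eq-degree}
(d-1)\,L\cdot\ell=(f^*L-L)\cdot\ell>0,
\end{equation}
so $d\geq2$.
Theorem~\ref{thm-conic} now gives (1).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-splitting}]
By Lemma~\ref{lem-descent}, an iterate of the given endomorphism descends to int-amplified endomorphisms of $W$ and $Y$.
They commute with $W\to Y$, because $X\to W$ is surjective.
As above, $Y$ is toric, and \eqref{eq-degree} applied on $W$ shows that the degree on a general fibre is at least $2$.
The last assertion of Theorem~\ref{thm-conic} applies to $W\to Y$.
\end{proof}

\end{document}
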